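\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\allowdisplaybreaks

\title{LAN property for ergodic jump diffusions without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an ergodic multidimensional jump diffusion whose noise may reach some coordinates only through the drift, and whose drift contains an unknown parameter. For $n$ observations with step $\Delta_n$, we prove local asymptotic normality (LAN) and construct an efficient estimator, asking of the sampling only that $\Delta_n\to0$ and $n\Delta_n\to\infty$. The Brownian part may be degenerate or absent, and the L\'evy measure may be infinite, one-sided or purely atomic. The rates and the Fisher information result from a competition between the jumps and the noise carried by the drift. Jumps acting $k$ integrations away from a Brownian motion preserve the Gaussian rates and information formula when their activity index is below $2/(2k+1)$, and this threshold is sharp.
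\end{abstract}

\maketitle

\section{Introduction}

Let $X^\theta$ be the $\R^d$-valued solution, started at a fixed point $x_0$, of
\begin{equation}\label{sde}
dX_t=b(\theta,X_t)\,dt+\sigma(X_{t-})\,dL_t+\int c(X_{t-},z)\,N(dt,dz).
\end{equation}
Here $L$ is a L\'evy process in $\R^{d'}$. Its Gaussian covariance $Q$ may be singular or zero, and its L\'evy measure $\nu$ has bounded support and may be infinite. The large jumps are collected in a Poisson random measure $N$, independent of $L$, with intensity $\mu(dz)dt$ and $\mu$ finite. The parameter $\theta$ lies in a bounded open box $\Theta\subset\R^p$. Under the true value $\theta_0$ we observe $X^n=(X_{t_0},\dots,X_{t_n})$, where $t_k=k\Delta_n$, and we assume throughout that
\[
\Delta_n\to0,\qquad n\Delta_n\to\infty .
\]

Our purpose is to establish the LAN property when the noise in \eqref{sde} is degenerate. This property, due to Le Cam (see \cite{LCY}), determines the best possible rate and asymptotic variance of estimators. Gobet \cite{G02} obtained it for elliptic ergodic diffusions. Kohatsu-Higa, Nualart and Tran \cite{KNT} added compound Poisson jumps and found that the rate $\sqrt{n\Delta_n}$ and the formula for the drift information are unchanged. They wished to know when jumps can deform the Gaussian nature of the experiment. They left open general L\'evy drivers and, as a more difficult problem, equations that are not elliptic.

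Later work treats jumps and degeneracy separately. Ogihara and Uehara \cite{OU} prove LAN jointly for drift, diffusion and jump parameters, with an elliptic Brownian part, finite activity and a restriction on $\Delta_n$. Gloter, Loukianova and Mai \cite{GLM} construct efficient drift estimators for scalar elliptic equations. For scalar stable-like noise, see Cl\'ement and Gloter \cite{CG}, Cl\'ement, Gloter and Nguyen \cite{CGN}, Ivanenko, Kulik and Masuda \cite{IKM}, and the recent papers \cite{BC25,KM26}. For degenerate diffusions without jumps, likelihood expansions were proved by Gloter and Gobet \cite{GG} and by Fukasawa and Ogihara \cite{FO}, and estimators were studied in \cite{DS,GY}. We know of no LAN theorem for an equation in which the drift has to carry a noise with jumps to the other coordinates. The Langevin equation with a stable force is the simplest example.

We prove such a theorem for equations with a graded structure and a uniform Kalman rank condition. Each coordinate has a weight $w$, meaning that its random fluctuation over a time $h$ has size $h^w$. A parameter in the drift of a coordinate of weight $w$ is estimated at rate $\sqrt n\,\Delta_n^{1-w}$. The Fisher information is an average of the information of a linear equation driven by the small-time limit of $L$. An estimator attaining this bound exists for every sequence $\Delta_n$ as above.

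This answers the question of \cite{KNT} for these models. Consider
\begin{equation}\label{kin}
dX^1_t=b^1(\theta,X_t)\,dt+dB_t,\qquad dX^2_t=b^2(\theta,X_t)\,dt+d\widetilde L_t,
\end{equation}
where $\widetilde L$ is $\alpha$-stable and $\partial_1b^2$ is bounded away from zero. For $\alpha<2/3$, a parameter in $b^2$ has the rate $\sqrt{n/\Delta_n}$ and the information formula of the equation without jumps. At $\alpha=2/3$ the rate survives, but the information drops. For $\alpha>2/3$ the rate deteriorates to $\sqrt n\,\Delta_n^{1-1/\alpha}$. So jumps of finite variation can already change the experiment.

The main difficulty is to control the Fisher information of one step. The transition density may vanish on open sets, and $\nu$ need not have a density, so we use neither two-sided density bounds nor Malliavin calculus. We show instead that, given the large jumps, the characteristic function of a rescaled step decays faster than any power. To do so we linearize on a final time interval adapted to the frequency, split the noise there into many independent pieces, and remove the nonlinear error with one mixed finite difference. Glaeser's inequality \cite{Gl} for nonnegative functions then turns smoothness of the density into differentiability in quadratic mean.

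Several ingredients come from elsewhere. Freezing on a final interval is the method of Fournier and Printems \cite{FP}. Difference operators for singular L\'evy measures go back to Picard \cite{Pi}, and regularity by interpolation to Bally and Caramellino \cite{BC}. Our rank condition is modelled on that of Delarue and Menozzi \cite{DM}; see \cite{MM} for L\'evy noise. The passage from quadratic mean differentiability to LAN is that of Le Cam and Jeganathan \cite{Je}, also used in \cite{CG,FO,OU}.

Section 2 contains the hypotheses, the results and examples. Section 3 states the one-step estimates, from which the theorems are deduced in Section 4. The estimates are proved in Section 5.

We write $^*$ for the transpose, $|\cdot|$ for the Euclidean or Frobenius norm, and $\partial_k$ for $\partial/\partial x_k$. The constants $C$ and $c_0>0$ may change from line to line.

\section{Assumptions and main result}

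Fix weights $w_1,\dots,w_d$ for the state, $\omega_1,\dots,\omega_{d'}$ for the noise and $v_1,\dots,v_p$ for the parameter, all at least $1/2$. For $h>0$ set
\[
D_h=\diag(h^{w_i}),\qquad E_h=\diag(h^{\omega_j}),\qquad R_h=\diag(h^{v_l-1}),\qquad \varphi_n=n^{-1/2}R_{\Delta_n}.
\]
Note that $\varphi_n\to0$. Our hypotheses are the following.

\begin{itemize}
\item[\bf(A1)] The functions $b$, $\partial_\theta b$, $\sigma$, $c$ are $C^\infty$ in $x$, and $\partial_\theta b$ is jointly continuous. The function $\sigma$ is bounded. Every $x$-derivative of order at least one of $b$, $\partial_\theta b$ and $\sigma$ is bounded, uniformly in $\theta$. For some $\kappa\in[0,1]$, $|\partial_\theta b(\theta,x)|\le C(1+|x|)^\kappa$. There is a function $\Lambda\ge1$ such that, for all $k,q\ge1$,
\[
|\nabla_x^kc(x,z)|\le C_k\Lambda(z),\qquad |(\mathrm I+\nabla_xc(x,z))^{-1}|\le\Lambda(z),\qquad \int\Lambda^q(1+|c(0,\cdot)|)^{2\kappa}d\mu<\infty.
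\]
Finally, $|(\mathrm I+\nabla_x(\sigma(x)z))^{-1}|\le C$ for $z\in\operatorname{supp}\nu$.

\item[\bf(A2)] For all $\theta$ and all indices,
\begin{align*}
\partial_kb^i&\equiv0\ \text{ if } w_i>w_k+1, & \sigma^{ij}&\equiv0\ \text{ if } w_i>\omega_j,\\
\partial_{\theta_l}b^i&\equiv0\ \text{ if } w_i>v_l, & \partial_k\sigma^{ij}\equiv\partial_kc^i&\equiv0\ \text{ if } w_i>w_k.
\end{align*}

\item[\bf(A3)] For some deterministic $a_h$, the vector $E_h^{-1}(L_h-a_h)$ converges in law as $h\downarrow0$.
\end{itemize}

The limit in (A3) is infinitely divisible, with Gaussian covariance $Q_0$ and L\'evy measure $\nu_0$, say. Let $Z$ be the L\'evy process with these characteristics and zero drift for truncation at the unit ball. Let $\mathcal V$ be the linear span of the range of $Q_0$ and the support of $\nu_0$, and let $P$ be the orthogonal projection onto $\mathcal V$. The principal parts of the coefficients are
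\begin{gather*}
A^{ik}(x)=\partial_kb^i(\theta_0,x)\one_{\{w_i=w_k+1\}},\qquad \bar\sigma^{ij}(x)=\sigma^{ij}(x)\one_{\{w_i=\omega_j\}},\\
G^{il}(x)=\partial_{\theta_l}b^i(\theta_0,x)\one_{\{w_i=v_l\}}.
\end{gather*}
Put $\Sigma(x)=\bar\sigma(x)P\bar\sigma(x)^*$.

\begin{itemize}
\item[\bf(A4)] The matrix $\Sigma+AA^*$ is invertible for every $(A,\Sigma)$ in the closed convex hull $\mathcal K$ of $\{(A(x),\Sigma(x)):x\in\R^d\}$.

\item[\bf(A5)] There is a probability measure $\pi$ with $\int|x|^{2\kappa}d\pi<\infty$ such that
\[
\frac1T\int_0^T\phi(X^{\theta_0}_t)\,dt\longrightarrow\int\phi\,d\pi\qquad\text{in probability as }T\to\infty,
\]
for every continuous $\phi$ with $|\phi(x)|\le C(1+|x|)^{2\kappa}$.
\end{itemize}

A superscript $(w)$ denotes the block of coordinates of weight $w$. The last hypothesis is needed only for estimation.

\begin{itemize}
\item[\bf(A6)] For each $w\in\{v_1,\dots,v_p\}$ and each $\theta\in\Theta$ that agrees with $\theta_0$ in the coordinates of weight larger than $w$,
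\[
\int|b^{(w)}(\theta,x)-b^{(w)}(\theta_0,x)|\,\pi(dx)\ge c_0|\theta^{(w)}-\theta_0^{(w)}|.
\]
\end{itemize}

\noindent{\bf Discussion of the hypotheses.}
The weights can be read off the equation. A noise coordinate of index $\alpha$ has $\omega_j=1/\alpha$, with $\alpha=2$ for Brownian motion. The weight $w_i$ is the smallest of the numbers $\omega_j$, for the noises acting on $X^i$, and $w_k+1$, for the coordinates entering $b^i$. The weight $v_l$ is the largest weight of a coordinate whose drift contains $\theta_l$. Three of the conditions in (A2) then hold by construction. The fourth says that the noise coefficients of a coordinate do not depend on rougher coordinates. It is void if the noise is additive or acts only on the coordinates of least weight.

Condition (A3) requires no smoothness of $\nu$. For scalar $L$ with $Q=0$, it holds with $\omega=1/\alpha$, $0<\alpha<2$, when $r^\alpha\nu((r,\infty))$ and $r^\alpha\nu((-\infty,-r))$ converge as $r\downarrow0$. This covers the small jumps of stable, tempered stable and normal inverse Gaussian processes, and also $\nu=\sum_k\delta_{k^{-1/\alpha}}$. Coordinates of $L$ with different indices may be dependent.

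Since $A$ is nilpotent, (A4) is Kalman's rank condition for the pairs in $\mathcal K$. The last bound in (A1) is automatic if the jumps of $L$ are small enough, and larger jumps can be moved into $N$. If $c(x,z)=z$, only a moment of order $2\kappa$ is required of them. For criteria giving (A5), see \cite{Ma,Ku}.

\medskip

The tangent model at $x$ is described by
\[
\Xi_x=\int_0^1e^{(1-t)A(x)}\bar\sigma(x)\,dZ_t,\qquad \Psi(x)=\int_0^1e^{tA(x)}dt .
\]
The matrix $\Psi(x)$ is invertible because $A(x)$ is nilpotent. Let $p_n(\cdot;\theta)$ denote the likelihood of $X^n$.

\begin{theorem}\label{lan}
Assume {\rm(A1)--(A5)}. Then $\Xi_x$ has a smooth density $f_x$, and its Fisher information matrix
\[
I(x)=\int_{\{f_x>0\}}\frac{\nabla f_x(\nabla f_x)^*}{f_x}\,dy
\]
is finite and positive definite. The matrix
\[
\Gamma=\int G(x)^*\Psi(x)^*I(x)\Psi(x)G(x)\,\pi(dx)
\]
is finite. There are functions $S_n$ of $X^n$ such that, under $\P^{\theta_0}$, $S_n\to\mathcal N(0,\Gamma)$ in law and, for every bounded sequence $u_n\in\R^p$,
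\begin{equation}\label{exp}
\log\frac{p_n(X^n;\theta_0+\varphi_nu_n)}{p_n(X^n;\theta_0)}=u_n^*S_n-\frac12u_n^*\Gamma u_n+o_\P(1).
\end{equation}
The matrix $\Gamma$ is invertible if and only if $\pi(x:G(x)u\ne0)>0$ for every $u\neq0$.
\end{theorem}

The next result says when the jumps disappear from the limit.

\begin{corollary}\label{gauss}
Condition {\rm(A3)} holds with a Gaussian limit if and only if, for every $j$ with $\omega_j>1/2$,
\begin{equation}\label{thr}
Q_{jj}=0\qquad\text{and}\qquad\lim_{r\downarrow0}r^{1/\omega_j}\,\nu(|z_j|>r)=0 .
\end{equation}
In that case $Z$ is a Brownian motion with covariance $Q$, and Theorem \ref{lan} holds with
\[
I(x)=\Big(\int_0^1e^{tA(x)}\bar\sigma(x)Q\bar\sigma(x)^*e^{tA(x)^*}dt\Big)^{-1}.
\]
\end{corollary}

\begin{proof}
Convergence to a Gaussian law forces $h^{1-2\omega_j}Q_{jj}$ to be bounded and $h\nu(|z_j|>h^{\omega_j})\to0$, which is \eqref{thr}. Conversely, \eqref{thr} and an integration by parts give $\int_{|z_j|\le r}z_j^2\,d\nu=o(r^{2-1/\omega_j})$. If $\omega_j=1/2$, this estimate and the limit in \eqref{thr} hold for every L\'evy measure. Hence the rescaled and centred jump part of each coordinate tends to zero.
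\end{proof}

A coordinate reached from a Brownian motion after $k$ integrations has weight $k+1/2$. For jumps acting on it, the exponent in \eqref{thr} is $2/(2k+1)$.

To attain the information bound we use a construction of Le Cam \cite{LCY}. Let $\tilde\theta_n$ maximize the likelihood over the finite set $\Theta_n=\Theta\cap\varphi_n\mathbb Z^p$, densities being taken with respect to a kernel that dominates the finitely many transition kernels involved. With $\ell(u)=\log p_n(X^n;\tilde\theta_n+\varphi_nu)$ and the canonical basis $(e_l)$, put
\[
T^l=\frac{\ell(e_l)-\ell(-e_l)}2,\qquad \hat\Gamma^{lm}=\ell(e_l)+\ell(e_m)-\ell(e_l+e_m)-\ell(0),\qquad \hat\theta_n=\tilde\theta_n+\varphi_n\hat\Gamma^{-1}T .
\]
If this is undefined, set $\hat\theta_n=\tilde\theta_n$.

\begin{theorem}\label{est}
Assume {\rm(A1)--(A6)}. Then $\Gamma$ is invertible and, under $\P^{\theta_0}$, $\hat\Gamma\to\Gamma$ in probability and
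\[
\varphi_n^{-1}(\hat\theta_n-\theta_0)=\Gamma^{-1}S_n+o_\P(1)\longrightarrow\mathcal N(0,\Gamma^{-1})\quad\text{in law}.
\]
\end{theorem}

\begin{remark}
By H\'ajek's convolution and minimax theorems \cite{Ha,LCY}, $\hat\theta_n$ is asymptotically efficient. It uses the exact likelihood, and its role is to show that the bound is sharp for every sampling sequence.
\end{remark}

\begin{remark}
If $Q=\mathrm I$ and $\sigma\sigma^*$ is uniformly elliptic, all weights equal $1/2$ and \eqref{thr} is void. The rate is $\sqrt{n\Delta_n}$ and $\Gamma=\int\partial_\theta b^*(\sigma\sigma^*)^{-1}\partial_\theta b\,d\pi$. This is the formula of \cite{KNT}, here under more smoothness in $x$. Our theorems do not cover parameters in the noise, points where the rank condition fails, or noise with no power scaling limit in the directions where it is needed, such as a gamma process.
\end{remark}

\begin{example}
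In both examples (A1) and (A5) are assumed, and $\rho=\partial_1b^2(\theta_0,\cdot)\ge c_0$.

1) {\it Langevin equation with a L\'evy force.} Let
\[
dX^1=b^1(\theta_1,\theta_2,X)\,dt+\sigma_1(X_-)\,dL,\qquad dX^2=b^2(\theta_2,X)\,dt,
\]
with $\sigma_1\ge c_0$ and $L$ attracted to a nondegenerate $\alpha$-stable process $Z$, $0<\alpha\le2$. Large jumps may be added through $N$. Then $w=v=(1/\alpha,1+1/\alpha)$, (A2)--(A4) hold, and the rates are $\sqrt n\Delta_n^{1-1/\alpha}$ and $\sqrt n\Delta_n^{-1/\alpha}$.

The law of $(Z_1,\int_0^1(\frac12-t)dZ_t)$ is symmetric in its second coordinate, by time reversal. Its information matrix is therefore diagonal, say $\diag(i_1,i_2)$. A linear change of variables gives
\[
\Gamma=\diag\Big(i_1\int\Big(\frac{\partial_{\theta_1}b^1}{\sigma_1}\Big)^2d\pi,\ \ i_2\int\Big(\frac{\partial_{\theta_2}b^2}{\sigma_1\rho}\Big)^2d\pi\Big).
\]
For Brownian motion, $(i_1,i_2)=(1,12)$. For symmetric stable $Z$ with $\alpha<2$, $i_1$ is strictly larger than the information of $Z_1$. Indeed, equality would make the first score a function of the first coordinate, and the two coordinates would be independent; but their L\'evy measure is not carried by the axes. So, unlike in the Gaussian case, the increments of the position add information on the drift of the velocity.

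A concrete case satisfying (A1)--(A6) is $b=(-\theta_1x_1-x_2,\ \theta_2x_1)$ with positive parameters and additive tempered stable noise.

2) {\it The threshold.} In \eqref{kin}, let $\widetilde L$ be symmetric $\alpha$-stable and independent of $B$, and let $b^2$ depend on $\theta_2$ only. Then $w=v=(1/2,\min(3/2,1/\alpha))$. The variable $\int_0^1B_tdt-B_1/2$ is independent of $B_1$ and has variance $1/12$. Hence
\[
\Gamma=\diag\Big(\int(\partial_{\theta_1}b^1)^2d\pi,\ \int(\partial_{\theta_2}b^2)^2\,i(x)\,d\pi\Big),
\]
where $i(x)$ is the Fisher information of the following law:
\[
\mathcal N(0,\rho(x)^2/12)\ \text{ if }\alpha<\tfrac23,\qquad
\mathcal N(0,\rho(x)^2/12)*\mathcal L(\widetilde L_1)\ \text{ if }\alpha=\tfrac23,\qquad
\mathcal L(\widetilde L_1)\ \text{ if }\alpha>\tfrac23 .
\]
The second value is strictly smaller than the first, by Stam's inequality. In the same way, $\alpha$-stable jumps at the end of a chain of $k$ integrations give the weight $\min(k+1/2,1/\alpha)$. The rate therefore changes at $\alpha=2/(2k+1)$.
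\end{example}

\section{Preliminaries}

This section collects the estimates used in Section 4; their proofs are in the Appendix. We assume (A1)--(A5) and write $b=b(\theta_0,\cdot)$ when no parameter is shown.

For $h\le1$, let $\mathsf B_h=\{z:|E_h^{-1}z|>1\}$ and $\gamma_h=\E L_1-\int_{\mathsf B_h}z\,\nu(dz)$. The L\'evy--It\^o decomposition reads
\begin{equation}\label{li}
L_{ht}=ht\gamma_h+E_h(M^h_t+J^h_t),\qquad 0\le t\le1 .
\end{equation}
Here $E_hJ^h$ is the sum of the jumps lying in $\mathsf B_h$, and $M^h$ is an independent L\'evy martingale with jumps bounded by $1$. Put $Z^h=M^h+J^h$, and let $q_h$ be the covariance matrix of $M^h_1$.

\begin{lemma}\label{noise}
As $h\to0$, $Z^h_1\to Z_1$ in law, and $q_h$ converges to a matrix with range $\mathcal V$. The projection $P$ commutes with every $E_t$. For small $h$, the number of jumps of $J^h$ has bounded mean, the total variation of $J^h$ is tight, and
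\[
h\int_{\mathsf B_h}|z|\,\nu(dz)+h|\gamma_h|\le C\sqrt h .
\]
\end{lemma}

\begin{lemma}\label{lln}
Suppose that $|\phi_n(x)|\le C(1+|x|)^{2\kappa}$ and that $\phi_n(x_n)\to\phi(x)$ whenever $x_n\to x$. Then $n^{-1}\sum_{k<n}\phi_n(X_{t_k})\to\int\phi\,d\pi$ in $\P^{\theta_0}$-probability. Moreover, $n^{-1}\sum_{k<n}\phi(X_{t_k})\to\int\phi\,d\pi$ in probability, uniformly over any uniformly Lipschitz family of functions $\phi$ supported in a fixed compact set.
\end{lemma}

We embed each alternative in a linear family of drifts. A smooth vector field $\beta$ is called a {\it $\Delta$-perturbation} if $\partial_k\beta^i\equiv0$ for $w_i>w_k+1$, and if $g=\Delta D_\Delta^{-1}\beta$ satisfies
\[
|g(x)|\le K_0(1+|x|)^\kappa,\qquad|\nabla^kg|\le K_k\quad(k\ge1).
\]
The constants $K_k$ are fixed, and the other constants may depend on them. If $\theta=\theta_0+R_\Delta\eta\in\Theta$ with $\eta\ne0$, then $\beta=(b(\theta,\cdot)-b)/|\eta|$ is a $\Delta$-perturbation. This follows from (A1), (A2) and
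\begin{equation}\label{g}
g^i=\sum_l\Delta^{v_l-w_i}\frac{\eta_l}{|\eta|}\int_0^1\partial_{\theta_l}b^i(\theta_0+t(\theta-\theta_0),\cdot)\,dt .
\end{equation}

Let $X^s$ solve \eqref{sde} with drift $b+s\beta$ and initial value $x$. Let $\hat x$ solve $\hat x'=\Delta(b+\sigma\gamma_\Delta)(\hat x)$ with $\hat x_0=x$. The rescaled step is
\[
Y^s=D_\Delta^{-1}(X^s_\Delta-\hat x_1).
\]
It is an invertible affine function of $X^s_\Delta$, and this function does not depend on $s$.

We say that {\it the data converge} if $\Delta_n\to0$, the initial values $x_n$ tend to some $x$, and the $\Delta_n$-perturbations $\beta_n$ satisfy $g_n\to g$ locally uniformly. We then put $a=\Psi(x)g(x)$.

\begin{lemma}\label{freeze}
Suppose that the data converge and that $\Delta_ns_n\beta_n\to0$ locally uniformly, as is the case for bounded $s_n$. Then
\[
Y^{s_n}=\Xi^n+s_na+o_\P(1+|s_n|),
\]
where $\Xi^n$ does not depend on $s_n$ and converges in law to $\Xi_x$.
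\end{lemma}

Let $\J$ be the $\sigma$-field generated by the atoms of $N$ in $[0,\Delta]$ and by the jumps of $L$ in $[0,\Delta]$ that lie in $\mathsf B_\Delta$. Give the $j$th of these jumps the weight $\Lambda_j=\Lambda(z_j)$ if it is an atom of $N$ with mark $z_j$, and $\Lambda_j=1$ otherwise. Let $\bar X$ be the $\J$-measurable solution obtained by taking $s=0$ and deleting $M^\Delta$ from \eqref{li}. Define
\[
\Pi=\prod_j2\Lambda_j,\qquad H=\Big(1+\sup_{t\le\Delta}|\bar X_t|\Big)^\kappa,\qquad \bar y=D_\Delta^{-1}(\bar X_\Delta-\hat x_1).
\]

\begin{proposition}\label{dens}
For small $\Delta$ and $|s|\le1$, $Y^s$ has a conditional density $p(s,y\,|\,\J)$. For all $k,j\ge0$ and $|s|\le1/H$,
\begin{equation}\label{schw}
|\partial_s^k\nabla_y^jp(s,y\,|\,\J)|\le C\,\Pi^CH^k(1+|y-\bar y|)^{-d-1},
\end{equation}
where $C$ depends on $k,j$ but not on $\Delta$, $x$, $\beta$ or the jumps.
\end{proposition}

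Let $p(s,y)=\E\,p(s,y\,|\,\J)$ be the density of $Y^s$. Along a sequence of data we denote it by $p^{(n)}(s,y)$.

\begin{proposition}\label{dqm}
{\rm(i)} For small $\Delta$ and $|s|\le1$,
\[
\int\big(\sqrt{p(s,y)}-\sqrt{p(0,y)}\big)^2dy\le Cs^2(1+|x|)^{2\kappa}.
\]
{\rm(ii)} The vector $\Xi_x$ has a smooth density $f_x$, and $I(x)$ is finite and positive definite. If the data converge and $0<s_n\to0$, then $p^{(n)}(0,\cdot)\to f_x$ in $L^1(dy)$ and
\[
\frac{\sqrt{p^{(n)}(s_n,\cdot)}-\sqrt{p^{(n)}(0,\cdot)}}{s_n}\longrightarrow-\frac{a^*\nabla f_x}{2\sqrt{f_x}}\one_{\{f_x>0\}}\qquad\text{in }L^2(dy).
\]
\end{proposition}

\section{Proof of Theorems \ref{lan} and \ref{est}}

We first write the log-likelihood ratio as a sum of one-step terms. We then identify the contributions that survive and discard the others. The last subsection deals with the estimator. All convergences of random variables are under $\P^{\theta_0}$, and $\E_k$ is the conditional expectation given the past at time $t_k$.

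\subsection{Expansion of the log-likelihood ratio}

By passing to subsequences we may assume that $u_n\to u$. Put $\theta_n=\theta_0+\varphi_nu_n$ and $\beta_n=\sqrt n\,(b(\theta_n,\cdot)-b)$. By \eqref{g}, $\beta_n$ is a $\Delta_n$-perturbation and $g_n\to Gu$ locally uniformly. The parameter $\theta_n$ corresponds to $s_n=n^{-1/2}$.

Let $p_{n,x}(s,\cdot)$ be the density of $Y^s$ for the initial value $x$, and set
\[
r_{n,x}=\sqrt n\,\Big(\sqrt{p_{n,x}(s_n,\cdot)}-\sqrt{p_{n,x}(0,\cdot)}\Big).
\]
Proposition \ref{dqm} gives $\|r_{n,x}\|_2^2\le C(1+|x|)^{2\kappa}$ and, whenever $x_n\to x$,
\begin{equation}\label{rconv}
r_{n,x_n}\longrightarrow r_x(u):=-\frac{(\Psi(x)G(x)u)^*\nabla f_x}{2\sqrt{f_x}}\one_{\{f_x>0\}}\quad\text{in }L^2(dy).
\end{equation}
The limit is linear in $u$, and $\langle r_x(u),r_x(u')\rangle=\frac14u^*(G^*\Psi^*I\Psi G)(x)u'$. In particular $\Gamma$ is finite. The criterion for its invertibility follows because $I(x)$ and $\Psi(x)$ are invertible.

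Define $W_k=W_k(u_n)$ by letting $(1+W_k)^2$ be the ratio of the transition densities under $\theta_n$ and $\theta_0$, evaluated at $(X_{t_k},X_{t_{k+1}})$. Given $X_{t_k}=x$, the variable $W_k$ has the law of $r_{n,x}(Y)/\sqrt{n\,p_{n,x}(0,Y)}$, where $Y$ has density $p_{n,x}(0,\cdot)$. By the Markov property,
\begin{equation}\label{llr}
\log\frac{p_n(X^n;\theta_n)}{p_n(X^n;\theta_0)}=2\sum_{k<n}\log(1+W_k).
\end{equation}
We define $S_n$ by $S_n^l=2\sum_{k<n}(W_k(e_l)-\E_kW_k(e_l))$.

\subsection{Main contributions}

\begin{lemma}\label{main}
If $u_n\to u$ and $u_n'\to u'$, then in probability
\[
\sum_k\E_kW_k(u_n)\to-\frac18u^*\Gamma u,\qquad\sum_k\E_k[W_k(u_n)W_k(u_n')]\to\frac14u^*\Gamma u' .
\]
\end{lemma}

\begin{proof}
Let $x=X_{t_k}$, and let $r'$ correspond to $u'_n$. Since both densities integrate to one,
\[
n\E_kW_k=-\tfrac12\|r_{n,x}\|_2^2,\qquad n\E_k[W_k(u_n)W_k(u_n')]=\int_{\{p_{n,x}(0,\cdot)>0\}}r_{n,x}\,r'_{n,x}\,dy .
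\]
If $x_n\to x$, then $p_{n,x_n}(0,\cdot)\to f_x$ in $L^1$, and the limit in \eqref{rconv} vanishes where $f_x=0$. The restriction on the last integral thus disappears in the limit. Now apply Lemma \ref{lln}.
\end{proof}

\subsection{Negligible contributions}

\begin{lemma}\label{negl}
For every $\varepsilon>0$, the following sums tend to zero in probability:
\[
\sum_k\E_k\big[W_k^2\one_{\{|W_k|>\varepsilon\}}\big],\qquad\sum_k(\E_kW_k)^2,\qquad\sum_k\E_k\Big(W_k(u_n)-\sum_lu^lW_k(e_l)\Big)^2 .
\]
\end{lemma}

\begin{proof}
Each sum has the form $n^{-1}\sum_k\phi_n(X_{t_k})$ with $0\le\phi_n(x)\le C(1+|x|)^{2\kappa}$. By Lemma \ref{lln}, it suffices to show that $\phi_n(x_n)\to0$ when $x_n\to x$.

For the first sum, $\phi_n(x_n)$ is at most the integral of $r_{n,x_n}^2$ over the set where $|r_{n,x_n}|>\varepsilon\sqrt{n\,p_{n,x_n}(0,\cdot)}$. The indicator of this set tends to zero locally in measure on $\{f_x>0\}$, so \eqref{rconv} gives the claim. For the second sum, $\phi_n(x_n)=\|r_{n,x_n}\|_2^4/(4n)$. For the third, use \eqref{rconv} and the linearity of $r_x$.
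\end{proof}

Lemmas \ref{main} and \ref{negl} and the martingale central limit theorem \cite[Corollary 3.1]{HH} give $S_n\to\mathcal N(0,\Gamma)$. By Lenglart's inequality, they also give $\max_k|W_k|\to0$ and
\[
2\sum_kW_k=u^*S_n-\tfrac14u^*\Gamma u+o_\P(1).
\]
The conditional variances of the variables $W_k^2\one_{\{|W_k|\le\varepsilon\}}$ sum to at most $\varepsilon^2\sum_k\E_kW_k^2$. Hence $\sum_kW_k^2\to\frac14u^*\Gamma u$ in probability. Inserting $2\log(1+w)=2w-w^2(1+o(1))$ in \eqref{llr} yields \eqref{exp}. This proves Theorem \ref{lan}. \qed

\subsection{Efficient estimation}

Let $\theta\to\theta_0$ in (A6) along a direction $u$ of weight $w$. This gives $\int|Gu|\,d\pi\ge c_0|u|$. Since $G$ sends blocks of different weights to different coordinates, $\Gamma$ is invertible.

{\it Step 1: many observations are informative.} For $\theta\ne\theta_0$, put $\eta=R_{\Delta_n}^{-1}(\theta-\theta_0)$ and let $g_{n,\theta}$ be given by \eqref{g}. Choose $w$ with $|\eta^{(w)}|\ge|\eta|/\sqrt p$. Resetting the coordinates of $\theta$ of weight larger than $w$ to those of $\theta_0$ changes $\Delta_n^{1-w}b^{(w)}(\theta,x)$ by $o(1)|\eta|(1+|x|)^\kappa$. So (A6) gives $\int|g_{n,\theta}|\,d\pi\ge c_0$ for large $n$, uniformly in $\theta$.

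The functions $g_{n,\theta}$ are uniformly Lipschitz and bounded by $C(1+|x|)^\kappa$. Hence there are $\varepsilon>0$ and a Lipschitz cut-off function $\chi$, with compact support $K$, such that $\int\chi\,(|g_{n,\theta}|-\varepsilon)^+d\pi\ge\varepsilon$. By Lemma \ref{lln}, there are events $\Omega_n$ with $\P(\Omega_n)\to1$ on which, for every $\theta$, at least $c_0n$ of the points $X_{t_k}$ belong to
\[
K_{n,\theta}=\{x\in K:|g_{n,\theta}(x)|\ge\varepsilon\}.
\]

{\it Step 2: one step separates $\theta$ from $\theta_0$.} Let $\mathsf H_n(\theta,x)$ be the squared $L^2$ distance between the square roots of the transition densities from $x$ under $\theta$ and $\theta_0$. We claim that, for large $n$,
\begin{equation}\label{low}
\mathsf H_n(\theta,x)\ge c_0\min(1,|\eta|^2),\qquad x\in K_{n,\theta}.
\end{equation}
If not, the Arzel\`a--Ascoli theorem provides a sequence of counterexamples along which the ratio of $\mathsf H_n$ to $\min(1,|\eta_n|^2)$ tends to zero, the data converge, $a\ne0$, and $s_n=|\eta_n|\to s\in[0,\infty]$.

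If $s=0$, Proposition \ref{dqm} gives $\mathsf H_n/s_n^2\to a^*I(x)a/4>0$. Otherwise we use Lemma \ref{freeze}, which applies because $\Delta_ns_n\beta_n=\Delta_n(b(\theta_n,\cdot)-b)$. If $s<\infty$, then $Y^{s_n}$ and $Y^0$ have the distinct limit laws of $\Xi_x+sa$ and $\Xi_x$. If $s=\infty$, then $Y^{s_n}/s_n\to a$ and $Y^0/s_n\to0$ in probability. In both cases $\liminf\mathsf H_n>0$. This contradiction proves \eqref{low}.

{\it Step 3: the grid estimator has the right rate.} Let $\mathcal L_n(u)$ be the likelihood ratio at $\theta=\theta_0+\varphi_nu$, so that $u=\sqrt n\,\eta$. The square root of a one-step ratio has conditional mean $1-\mathsf H_n/2\le e^{-\mathsf H_n/2}$. Hence $\mathcal L_n(u)^{1/2}\exp(\frac12\sum_k\mathsf H_n(\theta,X_{t_k}))$ has mean at most one, and Steps 1 and 2 give
\[
\E\big[\mathcal L_n(u)^{1/2}\one_{\Omega_n}\big]\le e^{-c_0\min(n,|u|^2)} .
\]
The values of $u$ corresponding to $\Theta_n$ lie in a translate of $\mathbb Z^p$. There are at most $n^C$ of them, since $\Delta_n\ge1/n$ for large $n$. Summing the last bound over those with $|u|>R$, we see that $\max_{|u|>R}\mathcal L_n(u)$ tends to zero in probability as $n\to\infty$ and then $R\to\infty$. At the grid point nearest to $0$, $\log\mathcal L_n$ is tight by \eqref{exp}. Therefore $\tilde u_n=\varphi_n^{-1}(\tilde\theta_n-\theta_0)$ is tight.

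{\it Step 4: the quadratic fit.} A bounded set contains boundedly many grid points, so \eqref{exp} holds uniformly over them. Thus $\hat\Gamma=\Gamma+o_\P(1)$ and $T=S_n-\Gamma\tilde u_n+o_\P(1)$. It follows that $\varphi_n^{-1}(\hat\theta_n-\theta_0)=\Gamma^{-1}S_n+o_\P(1)$, which proves Theorem \ref{est}. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{noise}}

Replacing $h$ by $th$ in (A3) shows that $E_t^{-1}Z_t$ has the law of $Z_1$, up to a translation. Hence $tQ_0=E_tQ_0E_t$ and $\nu_0(B)=t\nu_0(E_tB)$. So $\mathcal V$ is invariant under the symmetric matrices $E_t$, and $P$ commutes with them.

The images of the unit sphere under $E_t$, $1\le t\le2$, are disjoint and have comparable $\nu_0$-masses. The sphere is therefore $\nu_0$-null. The convergence criterion for infinitely divisible laws \cite[Theorem 8.7]{Sa} now gives three facts: $h\nu(E_h\,\cdot)\to\nu_0$ weakly on $\{|z|>1\}$,
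\[
q_h\to q:=Q_0+\int_{|z|\le1}zz^*\nu_0(dz),
\]
and $Z_1^h\to Z_1$ in law. The assertions on $J^h$ follow from the first.

Suppose that $q\zeta=0$. Then $Q_0\zeta=0$. For $z\in\operatorname{supp}\nu_0$, we have $\zeta^*E_tz=0$ for all small $t$, and hence for $t=1$, by linear independence of distinct powers of $t$. Thus $q$ has range $\mathcal V$. Finally, $h\int_{\mathsf B_h}|z|\,d\nu\le h(\nu(\mathsf B_h)\int|z|^2d\nu)^{1/2}\le C\sqrt h$. \qed

\subsection{Proof of Lemma \ref{lln}}

Fix $\varepsilon\le1/4$, and let $O_k$ be the event that $|X_t-X_{t_k}|\le\varepsilon(1+|X_{t_k}|)$ on $[t_k,t_{k+1}]$. Since $b$ has linear growth, $\sigma$ is bounded and $\mu$ is finite, $\E_k\one_{O_k^c}\le\delta_n$ for some deterministic $\delta_n\to0$.

Let $\phi$ be Lipschitz with compact support. On $O_k$, the mean of $\phi(X_t)$ over $[t_k,t_{k+1}]$ is within $C\varepsilon$ of $\phi(X_{t_k})$. So (A5) gives the convergence for this $\phi$, and the uniform statement follows by the Arzel\`a--Ascoli theorem.

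In the first statement, $\phi$ is continuous and $\phi_n\to\phi$ locally uniformly, so it remains to control the tails. Put $T_R(x)=(1+|x|)^{2\kappa}\one_{\{|x|>R\}}$ for $R\ge1$, and $\xi_k=T_R(X_{t_k})$. On $O_k$ we have $\xi_k\le C\Delta_n^{-1}\int_{t_k}^{t_{k+1}}T_{R/2}(X_t)\,dt$. Given $\varepsilon'>0$, let $\xi'_k=\min(\xi_k,(\varepsilon'n-\sum_{j<k}\xi_j)^+)$, so that $\sum_k\xi'_k\le\varepsilon'n$. If $\sum_k\xi_k\ge\varepsilon'n$, then
\[
\sum_k\xi_k\one_{O_k}\ge\varepsilon'n/2\qquad\text{or}\qquad\sum_k\xi_k'\one_{O_k^c}\ge\varepsilon'n/2 .
\]
For large $R$, the first event has probability tending to zero, by (A5). The second has probability at most $2\delta_n$, by Markov's inequality. \qed

\subsection{Rescaled equations}

Let $0<h'\le h\le\Delta$ and $|s|\le1$, and put $V=b+s\beta+\sigma\gamma_h$. As $\Delta\to0$, uniformly in all the other variables,
\begin{equation}\label{pp}
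h'D_{h'}^{-1}\nabla V(x)D_{h'}=A(x)+o(1),\qquad D_{h'}^{-1}\sigma(x)E_{h'}=\bar\sigma(x)+o(1).
\end{equation}
The second relation is immediate from (A2). The $(i,k)$ entry of the first matrix is $(h')^{1+w_k-w_i}\partial_kV^i$, and we consider the three terms of $V$ in turn.
\begin{itemize}
\item For $b$, the exponent is nonnegative on every nonzero entry, and it vanishes exactly on the entries of $A$.
\item For $\beta$, we have $\partial_k\beta^i=O(\Delta^{w_i-1})$. The entry is $O(\Delta^{w_i-1})$ if $w_i>1$, and $O(\Delta^{1/2})$ if $w_i\le1$.
\item For $\sigma\gamma_h$, only entries with $w_k\ge w_i$ are nonzero, and these are $O(h|\gamma_h|)=O(\sqrt h)$.
\end{itemize}

Now take a time interval of length $h$. Fix the value of $X^s$ at its left end, the atoms of $N$ in it, and the jumps of $L$ in it that lie in $\mathsf B_h$. Let $X'$ be the deterministic solution obtained by deleting $M^h$. After rescaling time to $[0,1]$, the process $y=D_h^{-1}(X^s-X')$ solves
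\begin{equation}\label{red}
y_t=\int_0^t\tilde V(r,y_r)\,dr+\int_0^t\tilde\sigma(r,y_{r-})\,dM^h_r+\sum_{r_j\le t}\tilde c_j(y_{r_j-}).
\end{equation}
The $r_j$ are the fixed jump times, and the coefficients are deterministic:
\begin{gather*}
\tilde V(r,y)=hD_h^{-1}\big(V(X'_r+D_hy)-V(X'_r)\big),\qquad\tilde\sigma(r,y)=D_h^{-1}\sigma(X'_{r-}+D_hy)E_h,\\
\tilde c_j(y)=D_h^{-1}\big(c_j(X'_{r_j-}+D_hy)-c_j(X'_{r_j-})\big),
\end{gather*}
where $c_j$ is $c(\cdot,z_j)$ or $\sigma(\cdot)z_j$. Put $\delta=\sqrt h$. Each further derivative in $y$ brings a factor at most $\delta$, so the computation above gives, for $k\ge1$,
\begin{equation}\label{cb}
|\nabla^k\tilde V|+|\nabla^{k-1}\tilde\sigma|\le C_k\delta^{k-1},\qquad|\nabla^k\tilde c_j|\le C_k\Lambda_j\delta^{k-1},\qquad|(\mathrm I+\nabla\tilde c_j)^{-1}|\le C\Lambda_j .
\end{equation}
For the last two bounds, note that $\mathrm I+\nabla c_j$ and its inverse are block triangular, by (A2). Conjugation by $D_h$ therefore does not increase their entries.

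\begin{lemma}\label{mom}
Consider an equation of the form \eqref{red}, driven by finitely many independent L\'evy martingales with bounded covariances and jumps bounded by $1$. Let its drift and martingale coefficients be affine functions of $\lambda\in[-1,1]^m$, whose coefficients are bounded at $y=0$ and have bounded $y$-derivatives of each positive order. Let $\tilde c_j(0)=0$ and $|\nabla^k\tilde c_j|\le C_k\Lambda_j$ for $k\ge1$. Then $y_1$ is smooth in $\lambda$ and, for all $q$ and all multi-indices $\alpha$,
\[
\|\partial_\lambda^\alpha y_1\|_{L^q}\le C\Big(\prod_j2\Lambda_j\Big)^C .
\]
\end{lemma}

\begin{proof}
Smooth dependence on parameters is classical, and the derivatives solve the formally differentiated equations \cite[Chapter 3]{Kun}. For given $k$ and large $q$, consider
\[
1+\|y_t\|_{L^q}+\max_{1\le|\alpha|\le k}\|\partial^\alpha_\lambda y_t\|_{L^{q/|\alpha|}}^{1/|\alpha|}.
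\]
Between two consecutive times $r_j$ this quantity grows by at most a factor $C$. This follows by induction on $|\alpha|$ from the chain rule and the inequalities of H\"older, Kunita and Gronwall. At $r_j$ it grows by at most a factor $C\Lambda_j$, by the chain rule and H\"older's inequality.
\end{proof}

\subsection{Proof of Lemma \ref{freeze}}

We drop the index $n$. With probability tending to one, $N$ has no atom in $[0,\Delta]$. On this event, $Y_t=D_\Delta^{-1}(X^s_{\Delta t}-\hat x_t)$ solves
\[
Y_t=\int_0^tA_rY_r\,dr+s\int_0^tg_n(X^s_{\Delta r})\,dr+\int_0^tD_\Delta^{-1}\sigma(X^s_{\Delta r-})E_\Delta\,dZ^\Delta_r ,
\]
where $A_r$ is the mean of $\Delta D_\Delta^{-1}\nabla(b+\sigma\gamma_\Delta)D_\Delta$ over the segment from $\hat x_r$ to $X^s_{\Delta r}$.

Both endpoints of this segment tend to $x$ in probability, uniformly in $r$, by the assumption on $\Delta s\beta$. By \eqref{pp}, the three coefficients $A_r$, $g_n(X^s_{\Delta r})$ and $D_\Delta^{-1}\sigma E_\Delta$ tend in the same sense to $A(x)$, $g(x)$ and $\bar\sigma(x)$. The third is bounded, $M^\Delta$ is bounded in $L^2$, and $J^\Delta$ has tight variation. Hence the stochastic integral equals $\bar\sigma(x)Z^\Delta_t+o_\P(1)$, uniformly in $t$.

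Gronwall's lemma now gives the expansion with $\Xi^n=\int_0^1e^{(1-t)A(x)}\bar\sigma(x)\,dZ^\Delta_t$. This vector converges in law to $\Xi_x$, because the characteristic exponents of $Z^\Delta$ converge locally uniformly. \qed

\subsection{Decay of the characteristic function}

Let $\psi_h(\xi)=-\log|\E e^{i\xi^*M_1^h}|$. With $\xi'=E_h^{-1}\xi$,
\[
\psi_h(\xi)=\frac h2\,\xi'^*Q\xi'+h\int_{\mathsf B_h^c}(1-\cos\xi'^*z)\,\nu(dz).
\]
Since $\mathsf B_{\tau h}^c\subset\mathsf B_h^c$ for $\tau\le1$, and $1-\cos y\ge y^2/3$ for $|y|\le1$, we have
\begin{equation}\label{psi}
\tau\psi_h(\xi)\ge\psi_{\tau h}(E_\tau\xi),\qquad\psi_h(\xi)\ge\tfrac13\,\xi^*q_h\xi\quad\text{if }|\xi|\le1 .
\end{equation}

The following lemma is the only place where (A4) is used.

\begin{lemma}\label{ctrl}
There are $\varepsilon_0,c_1>0$ with the following property for small $\Delta$. Let $h'$ and $V$ be as in \eqref{pp}, and let $(x_t)_{t\le1}$ be any measurable path. If $\zeta$ solves $-\dot\zeta_t=(h'D_{h'}^{-1}\nabla V(x_t)D_{h'})^*\zeta_t$ with $|\zeta_1|=\varepsilon_0$, then
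\[
\int_0^1\psi_{h'}\big((D_{h'}^{-1}\sigma(x_t)E_{h'})^*\zeta_t\big)\,dt\ge c_1 .
\]
\end{lemma}

\begin{proof}
The matrices in \eqref{pp} are bounded, so we can fix $\varepsilon_0$ such that the argument of $\psi_{h'}$ has norm at most one. Suppose that the integral tends to zero along a sequence with $\Delta\to0$. By \eqref{pp}, \eqref{psi} and Lemma \ref{noise}, $\int_0^1\zeta_t^*\Sigma(x_t)\zeta_t\,dt\to0$.

Along a subsequence, $\zeta$ converges uniformly, and $(A(x_t),\Sigma(x_t))$ converges weakly$^*$ in $L^\infty$ to a path $(A_t,\Sigma_t)$. This path takes its values in the closed convex set $\mathcal K$. In the limit,
\[
-\dot\zeta_t=A_t^*\zeta_t,\qquad\Sigma_t\zeta_t=0\ \text{ for a.e. }t,\qquad|\zeta_1|=\varepsilon_0 .
\]
Because $D_r\bar\sigma=\bar\sigma E_r$ and $P$ commutes with $E_r$, the matrix $\Sigma_t$ preserves each weight block. The matrix $A_t^*$ lowers weights by one.

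Suppose that the blocks of $\zeta$ of weight smaller than $w$ vanish identically. Then $A_t^*\zeta_t^{(w)}=-\dot\zeta_t^{(w-1)}=0$, an absent block being read as zero. Also $\Sigma_t\zeta_t^{(w)}=0$, so (A4) gives $\zeta^{(w)}\equiv0$. By induction on the weights, $\zeta\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{four}
For small $\Delta$, all $|s|\le1$ and every $l$,
\[
\big|\E[e^{i\xi^*Y^s}\,|\,\J]\big|\le C_l\,\Pi^{C_l}(1+|\xi|)^{-l}.
\]
\end{lemma}

\begin{proof}
{\it Step 1: the final interval.} Let $|\xi|>1$ and $\bar w=\max_iw_i$. By continuity there is $\tau\in(0,1)$ such that $\zeta=D_\tau\xi$ satisfies $|\zeta|=\tau^{-1/8}$. Put $h=\tau\Delta$ and $\delta=\sqrt h$. Since $|\zeta|\ge\tau^{\bar w}|\xi|$,
\begin{equation}\label{choice}
|\zeta|\ge|\xi|^{1/(8\bar w+1)},\qquad|\zeta|\,\delta^{1/2}\le|\zeta|^{-1}.
\end{equation}

Condition on $\J$, on the past at time $\Delta-h$, and on the jumps of $L$ in $(\Delta-h,\Delta]$ that lie in $\mathsf B_h$. The martingale $M^h$ of this interval is independent of the conditioning, because $\mathsf B_\Delta\subset\mathsf B_h$. Up to a constant, $\xi^*Y^s=\zeta^*y_1$, where $y$ solves \eqref{red}.

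Let $\Pi_h=\prod2\Lambda_j$, the product being over the fixed jumps of this interval. Those not recorded by $\J$ are independent of $\J$, and their number is Poisson with bounded mean. Hence $\E[\Pi_h^q|\J]\le C_q\Pi^q$. By \eqref{choice}, it suffices to prove that, under the present conditioning,
\begin{equation}\label{goal}
|\E e^{i\zeta^*y_1}|\le C_m\Pi_h^{C_m}|\zeta|^{-m}\qquad\text{for every }m .
\end{equation}

{\it Step 2: a mixed difference.} Represent $M^h$ as $U^1+\dots+U^m$, with independent and identically distributed L\'evy martingales $U^j$. For $\lambda\in[0,1]^m$, let $y(\lambda)$ be the solution at time $1$ of \eqref{red} driven by $\sum_j\lambda_jU^j$. Then $y(0)=0$ and
\[
\ell_j:=\partial_{\lambda_j}y(0)=\int_0^1\Phi_t\,\tilde\sigma(t,0)\,dU^j_t ,
\]
where $\Phi_t$ is the deterministic flow, from time $t$ to time $1$, of the linearization of \eqref{red} at $y=0$ without noise.

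By \eqref{cb}, the functions $\delta\tilde V(r,\cdot/\delta)$, $\tilde\sigma(r,\cdot/\delta)$ and $\delta\tilde c_j(\cdot/\delta)$ satisfy the hypotheses of Lemma \ref{mom}. If $\tilde y(\lambda)$ is the solution of the equation with these coefficients, then $y(\lambda)=\delta^{-1}\tilde y(\delta\lambda)$. So the derivatives of $y$ of order $k$ have $L^q$ norms at most $C\Pi_h^C\delta^{k-1}$.

Put $\mathcal R(\lambda)=y(\lambda)-\sum_j\lambda_j\ell_j$. For a nonempty set $B\subset\{1,\dots,m\}$, let $\partial_B=\prod_{j\in B}\partial_{\lambda_j}$. The gradient of $\mathcal R$ vanishes at $0$, so
\[
\|\partial_B\mathcal R(\lambda)\|_{L^q}\le C\Pi_h^C\delta^{\max(1,|B|-1)}\le C\Pi_h^C\delta^{|B|/2}.
\]
Let $F=e^{i\zeta^*\mathcal R}$. The derivative $\partial_{\lambda_1}\cdots\partial_{\lambda_m}F$ is a sum, over the partitions of $\{1,\dots,m\}$, of the products $F\prod_B(i\zeta^*\partial_B\mathcal R)$. By H\"older's inequality and \eqref{choice}, its $L^1$ norm is at most
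\[
C\Pi_h^C(|\zeta|\delta^{1/2})^m\le C\Pi_h^C|\zeta|^{-m}.
\]

Now multiply the identity
\[
\sum_{\lambda\in\{0,1\}^m}(-1)^{m-\sum_j\lambda_j}F(\lambda)=\int_{[0,1]^m}\partial_{\lambda_1}\cdots\partial_{\lambda_m}F\,d\lambda
\]
by $e^{i\zeta^*(\ell_1+\dots+\ell_m)}$ and take expectations. The vertex $(1,\dots,1)$ gives $\E e^{i\zeta^*y_1}$. At any other vertex some $\lambda_j$ is zero. Then $F(\lambda)$ does not involve $U^j$, and $\E e^{i\zeta^*\ell_j}$ factors out. Therefore
\begin{equation}\label{split}
|\E e^{i\zeta^*y_1}|\le2^m|\E e^{i\zeta^*\ell_1}|+C\Pi_h^C|\zeta|^{-m}.
\end{equation}

{\it Step 3: the linear term.} Put $\zeta_t=\Phi_t^*\zeta$. Then
\[
|\E e^{i\zeta^*\ell_1}|=\exp\Big(-\frac1m\int_0^1\psi_h(\tilde\sigma(t,0)^*\zeta_t)\,dt\Big).
\]
By \eqref{cb}, $|\zeta_t|\ge b_0:=c_0\Pi_h^{-C}|\zeta|$ for all $t$. Let $n_0=\lfloor(b_0/\varepsilon_0)^{1/\bar w}\rfloor$. If $n_0\geq1$, divide $(0,1]$ into $n_0$ equal intervals. At most $\log_2\Pi_h$ of them contain a jump time $r_j$.

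Take one of the other intervals, with right end $t$. Since $|D_{1/n_0}\zeta_t|\ge n_0^{-\bar w}b_0\ge\varepsilon_0$, there is $\tau'\le1/n_0$ with $|D_{\tau'}\zeta_t|=\varepsilon_0$. The path $r\mapsto D_{\tau'}\zeta_{t-\tau'+\tau'r}$ solves the equation of Lemma \ref{ctrl} with $h'=\tau'h$. By that lemma and the first inequality in \eqref{psi}, the integral of $\psi_h(\tilde\sigma(\cdot,0)^*\zeta_\cdot)$ over $[t-\tau',t]$ is at least $c_1$. Consequently, for every value of $n_0$,
\[
|\E e^{i\zeta^*\ell_1}|\le\exp\big(-c_1(n_0-\log_2\Pi_h)/m\big)\le C_m\Pi_h^{C_m}|\zeta|^{-m}.
\]
Together with \eqref{split}, this proves \eqref{goal}.
\end{proof}

\subsection{Proof of Proposition \ref{dens}}

The conditional density exists by Lemma \ref{four}. Fix the jumps recorded by $\J$ and write $s=\lambda/H$ with $|\lambda|\le1$.

The process $D_\Delta^{-1}(X^s-\bar X)$ solves the equation \eqref{red} formed with $h=\Delta$ and $s=0$, with the additional drift $\lambda\,g(\bar X_r+D_\Delta y)/H$. This drift is bounded at $y=0$, by the definition of $H$, and has bounded derivatives in $y$. Lemma \ref{mom} gives
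\begin{equation}\label{ym}
\E\big[|\partial_\lambda^k(Y^{\lambda/H}-\bar y)|^q\,\big|\,\J\big]\le C\Pi^C,\qquad k\ge0,\ q\ge1 .
\end{equation}
Hence $\chi(\lambda,\xi)=\E[e^{i\xi^*(Y^{\lambda/H}-\bar y)}|\J]$ satisfies $|\partial_\lambda^k\nabla_\xi^j\chi|\le C\Pi^C(1+|\xi|)^k$.

On a cube of side $2$, every smooth function satisfies the Landau--Kolmogorov inequality
\[
\|\nabla^j\phi\|_\infty^2\le C_j\|\phi\|_\infty\big(\|\phi\|_\infty+\|\nabla^{2j}\phi\|_\infty\big).
\]
Apply it to $\chi$ on the cubes $[-1,1]\times(\xi+[-1,1]^d)$ and use Lemma \ref{four}. We find that every derivative of $\chi$ in $(\lambda,\xi)$ is bounded by $C\Pi^C(1+|\xi|)^{-l}$, for every $l$. Fourier inversion gives \eqref{schw}. \qed

\subsection{Proof of Proposition \ref{dqm}}

We use Glaeser's inequality in the following form. If $\phi\ge0$ is $C^2$ on $[-\varepsilon,\varepsilon]$, with $\phi\le M_0$ on $[0,s]$ and $|\phi''|\le M_2$ on $[-\varepsilon,\varepsilon]$, then
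\begin{equation}\label{gl}
\big|\sqrt{\phi(s)}-\sqrt{\phi(0)}\big|\le s\big(\sqrt{M_0}/\varepsilon+\sqrt{M_2}\big),\qquad0\le s\le\varepsilon/2 .
\end{equation}
The same holds for negative $s$ by symmetry. Indeed, Taylor's formula and $\phi\ge0$ give $|\phi'|\le\phi/t+M_2t/2$ on $[0,s]$, for $0<t\le\varepsilon/2$. Take $t=\min(\varepsilon/2,\sqrt{\phi/M_2})$, after adding a small positive constant to $\phi$, and integrate.

{\it Moments of the weights.} By (A1) and Gronwall's lemma,
\[
\Pi^qH^2\le C(1+|x|)^{2\kappa}\xi_L\xi_N,\qquad\xi_L=2^{Cn_L},\qquad\xi_N=\prod_j(2\Lambda(z_j))^C(1+|c(0,z_j)|)^{2\kappa}.
\]
Here $n_L$ is the number of jumps of $J^\Delta$, and the product is over the atoms of $N$. The two factors are independent. The first has bounded moments, by Lemma \ref{noise}. The second is at least one, and $\E\xi_N=1+O(\Delta)$ by the exponential formula and (A1).

Let $O\in\J$ be the event that $N$ has no atom in $[0,\Delta]$ and that the norms of the jumps of $E_\Delta J^\Delta$ sum to at most one. By Lemma \ref{noise}, $\P(O)\to1$. Therefore, for each $q$,
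\begin{equation}\label{wm}
\E[\Pi^qH^2]\le C(1+|x|)^{2\kappa},\qquad\E[\Pi^qH^2\one_{O^c}]=o(1)(1+|x|)^{2\kappa}.
\end{equation}
Also $\E\Pi^q\le C$, and $H\le C(1+|x|)^\kappa$ on $O$.

{\it Proof of {\rm(i)}.} We have
\begin{equation}\label{ch}
\int\big(\sqrt{p(s,y|\J)}-\sqrt{p(0,y|\J)}\big)^2dy\le Cs^2H^2\Pi^C .
\end{equation}
If $|s|H\le1/2$, this follows from \eqref{schw} and \eqref{gl} with $\varepsilon=1/H$. Otherwise it holds because the left side is at most $2$. The function $(u,v)\mapsto(\sqrt u-\sqrt v)^2$ is convex, so (i) follows from \eqref{wm}.

{\it Proof of {\rm(ii)}.} Write $p^{(n)}=\hat p_n+\check p_n$, where $\hat p_n(s,y)=\E[p(s,y|\J)\one_O]$. Since $x_n$ is bounded, $H$ is bounded on $O$. So there is $s_0>0$ such that, for $|s|\le s_0$,
\begin{equation}\label{dom}
|\partial_s^k\nabla_y^j\hat p_n(s,y)|\le C\,\E\big[\Pi^C(1+|y-\bar y|)^{-d-1}\big].
\end{equation}
The right side is uniformly bounded. The variable $\bar y$ is tight, by Lemma \ref{freeze} and \eqref{ym}. Hence the integral of the right side over $\{|y|>R\}$ tends to zero as $R\to\infty$, uniformly in $n$.

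By Lemma \ref{freeze}, $\hat p_n(s,y)\,dy$ converges weakly to the law of $\Xi_x+sa$. The Arzel\`a--Ascoli theorem then shows that $\Xi_x$ has a smooth density $f=f_x$, and that
\[
\hat p_n(s,y)\to f(y-sa)
\]
locally uniformly, together with all derivatives. Since $\check p_n(s,\cdot)$ has mass $\P(O^c)\to0$, Scheff\'e's lemma gives $p^{(n)}(0,\cdot)\to f$ in $L^1$.

Put $\hat r_n=(\sqrt{\hat p_n(s_n,\cdot)}-\sqrt{\hat p_n(0,\cdot)})/s_n$, and define $\check r_n$ from $\check p_n$ in the same way. Where $f(y)>0$, we have $\hat r_n(y)\to-a^*\nabla f(y)/(2\sqrt{f(y)})$. Where $f(y)=0$, \eqref{gl} gives, for every $\varepsilon\le s_0$,
\[
\limsup_n|\hat r_n(y)|\le\sup_{|s|\le\varepsilon}|a^*\nabla^2f(y-sa)a|^{1/2}.
\]
Now $\nabla f=0$ on $\{f=0\}$, and the derivative of a smooth function vanishes almost everywhere on its zero set. So $\nabla^2f=0$ almost everywhere on $\{f=0\}$. Letting $\varepsilon\to0$, we get $\hat r_n\to0$ almost everywhere on this set. By \eqref{gl} with $\varepsilon=s_0$, $\hat r_n^2$ is dominated by a bound of the form \eqref{dom}. Thus $\hat r_n$ converges in $L^2$ to the limit stated in (ii).

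Next, convexity, \eqref{ch} and \eqref{wm} give $\|\check r_n\|_2\to0$. Moreover,
\[
\frac{\sqrt{p^{(n)}(s_n,\cdot)}-\sqrt{p^{(n)}(0,\cdot)}}{s_n}=\hat\lambda_n\hat r_n+\check\lambda_n\check r_n,\qquad
\hat\lambda_n=\frac{\sqrt{\hat p_n(s_n,\cdot)}+\sqrt{\hat p_n(0,\cdot)}}{\sqrt{p^{(n)}(s_n,\cdot)}+\sqrt{p^{(n)}(0,\cdot)}},
\]
with $0/0=0$ and $\check\lambda_n$ defined likewise. Both factors lie in $[0,1]$, and $\hat\lambda_n\to1$ locally in measure on $\{f>0\}$. This proves the convergence in (ii).

Finally, constant functions $g$ are allowed and $\Psi(x)$ is invertible, so $a$ can be any vector. Hence $I(x)$ is finite. If $a^*I(x)a=0$, then $a^*\nabla f\equiv0$, so the probability density $f$ is invariant under translation along $a$. This forces $a=0$. \qed

\end{document}
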